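\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Naming Games in Rewired Random Geometric Networks:\\ Ballistic and Logarithmic Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quickly the Naming Game with local broadcasts can reach agreement among $N$ spatially distributed agents. Simulations [Q. Lu et al., Phys. Rev. E {\bf 77}, 016111 (2008)] gave agreement times $t_c\sim N^{1.1}$ on two-dimensional random geometric graphs, and $t_c\sim N^{0.31}$ after random shortcuts were added. Keeping the rules of the game unchanged, we prove that a suitable rewiring of an arbitrarily small fraction of the links gives $t_c=\Theta(\sqrt{N/(M+1)}+\ln N)$, where $M$ is the number of long-range links allowed, and that no network under the same length constraint is faster. Agreement thus takes a time of order $N^{1/2}$ without shortcuts, and of order $\ln N$ with a vanishing density of them. The mechanism is a ratchet effect: on certain undirected graphs, interfaces between words drift in a fixed direction. The same effect shows that randomly placed shortcuts, at any fixed density, leave $t_c$ at least a power of $N$. The results are asymptotic, and the constants in the construction are very large.
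\end{abstract}

\maketitle

\section{Introduction}

A population can settle on a common convention even though each of its members talks only to a few others. How long this takes is a basic question for models of language and opinion formation. It is also a design question for artificial systems, such as wireless sensors that must select a common label or key. There the communication topology can be adjusted, and one would like to know how much can be gained by adjusting it.

The Naming Game (NG) \cite{Steels,Baronchelli06} is a standard minimal model of this process. Lu, Korniss, and Szymanski \cite{Lu} introduced a version with local broadcasts and simulated it on random geometric graphs (RGGs). They found that a small density of random shortcuts, which turns the RGG into a small-world (SW) network \cite{WS}, lowers the exponent of the agreement time $t_c$ from about $1.1$ to about $0.31$. This leaves open how far the agreement time can be reduced by a small change of topology.

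Here we answer that question up to constant factors. We keep the rules, the equal speaking rates, and the empty initial vocabularies of Ref.~\cite{Lu}. We allow a small number of links to be removed as well as added, and we choose these links deliberately. With $M$ long-range links, the best possible agreement time turns out to be of order
\begin{equation}
\Lambda(N,M)=\sqrt{\frac{N}{M+1}}+\ln N\;.
\label{Lambda}
\end{equation}
It is attained by changing an arbitrarily small fraction of the links, with a bounded number of new links per node. The exponents $1.1$ and $0.31$ are thereby replaced by the optimal values $1/2$ and $0$. We also prove that random shortcuts cannot give a logarithmic time, so the gain over them does not rest on extrapolating numerical data.

Section~II reviews earlier work. In Sec.~III we define the model and construct networks on which agreement spreads ballistically. In Sec.~IV we embed them in the RGG and prove matching upper and lower bounds. Section~V treats random shortcuts, and Sec.~VI summarizes the results and their limitations.

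\section{Background and Prior Results on Agreement Times}

We quote all times in units of one speaking event per node. For the pairwise NG, simulations and scaling arguments give $t_c\sim N^{1/2}$ on the complete graph \cite{Baronchelli06} and $t_c\sim N$ on the square lattice, where the dynamics is one of coarsening \cite{lattice}. They give $t_c\sim N^{0.4}$ on SW, Erd\H{o}s-R\'enyi, and scale-free networks \cite{DallAstaSW,DallAstaNet}. The effect of the geographical length of the shortcuts was studied numerically in Ref.~\cite{Liu}, and a mean-field theory of curvature-driven interfaces on RGGs was developed in Ref.~\cite{Zhang}.

For the broadcast NG with up to $5000$ nodes, Ref.~\cite{Lu} reported
\begin{equation}
t_c\sim\begin{cases}
N^{\alpha_{\rm RGG}} & \text{if } Np\ll1,\\
N^{\alpha_{\rm SW}}/p^{s} & \text{if } Np\gg1,
\end{cases}
\label{old}
\end{equation}
where $p$ is the number of random shortcuts per node, $\alpha_{\rm RGG}\approx1.10$, $\alpha_{\rm SW}\approx0.31$, and $s\approx0.79$. Baronchelli \cite{feedback} later simulated broadcasts without feedback to the speaker. He found $N^{0.4}$ on Erd\H{o}s-R\'enyi graphs and $N^{0.1}$, also compatible with $\ln N$, on scale-free networks. The latter is the fastest scaling we know of for a sparse network. It is a numerical result for networks with no spatial structure and with hubs whose degree is a power of $N$.

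Rigorous results are few. Lanchier \cite{Lanchier} studied invasion in a biased two-word game. For the pairwise game on the complete graph, Foxall \cite{Foxall} proved $t_c\ge N^{1/2-o(1)}$ from empty vocabularies, and $t_c={\cal O}(\ln N)$ when only two words are present. The related undecided-state dynamics with arbitrarily many opinions takes at most $N^{1/2}$, up to logarithms, on the complete graph \cite{Cooper}. Logarithmic or polylogarithmic times are known when the rules are changed, for instance by committed agents \cite{Xie} or by synchronization \cite{Bankhamer}. We know of no earlier proof of a polynomial upper bound for the many-word NG on a sparse two-dimensional or SW network.

Our arguments borrow several general ideas. Asymmetric structures can rectify nonequilibrium motion \cite{Reimann}, including that of magnetic domain walls \cite{Perez}. Layered graphs have been designed to control fixation in evolutionary dynamics \cite{Lieberman}. Rare regions produce power-law relaxation in disordered systems \cite{Noest,Munoz}. The method of proof is drift analysis \cite{Hajek}. The ratchet for the NG and its consequences are, to our knowledge, new.

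\section{Naming Games on Ratchet Networks}

\subsection{The Broadcast Rule}

Each node of an undirected graph holds a list of words, initially empty, and speaks at the times of an independent Poisson process of unit rate. A speaker with an empty list first invents and stores a new word. The speaker sends a uniformly chosen word of its list to all its neighbors. A neighbor that already has this word deletes all its other words, and any other neighbor adds the word to its list. The speaker also deletes its other words if at least one neighbor had the word. These are the rules of Ref.~\cite{Lu}. The agreement time $t_c$ is the first time at which all lists consist of the same single word. This state is absorbing.

A {\em block} is a clique whose members have the same neighbors outside the clique. The members of a block always have identical lists. Indeed, they start with identical lists and hear the same outside broadcasts. If the block has at least two members and one of them says $x$, then either all of them had $x$ or all lists were empty, and in both cases all lists become $\{x\}$. A block of size $\rho$ therefore acts as one agent speaking at rate $\rho$. If $\rho\ge2$, it keeps only the word it has just spoken.

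\subsection{Ratchet Trees}

Fix
\begin{equation}
n=17,\qquad m=50^{n},\qquad \rho_j=50^{\,n-j}\;.
\end{equation}
A {\em stage} is a sequence of $n+2$ blocks: the {\em steps} $y_1,\dots,y_n$, of sizes $\rho_1,\dots,\rho_n$, followed by a {\em gate} of size $1$ and a {\em core} of size $m$. Consecutive blocks are joined by all possible links.

A {\em ratchet tree} starts from a single core, the {\em root}. Each core carries at most two stages, and is completely joined to their first steps. Moving away from the root, the block sizes are thus
\[
m,\ \frac{m}{50},\ \dots,\ 50,\ 1,\ 1,\ m,\ \frac{m}{50},\ \dots
\]
We use the words parent, child, above, and below for this tree of blocks, with the root on top. The stages carried by the root have depth $1$, and the height $H$ is the largest depth of a stage.

We will also attach parts of the RGG to the tree. A {\em load} consists of one node, its {\em hub}, and a collection of disjoint connected graphs, its {\em pieces}. The hub is linked to one node of each piece, called its {\em port}. Each piece has at most $\kappa$ nodes, and the pieces of a load have at most $S$ nodes in total, where $S\ge1$. The pieces are otherwise arbitrary. A load sits at the end of a {\em feed line}, which is an unbranched sequence of $\ell$ stages of the tree. The last core of the line carries no stage and is completely joined to the hub.

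\subsection{Basic Scaling Considerations}

The following picture motivates the construction and is not part of the proof. Suppose two successive cores hold different words, $w$ above and $x$ below. The word $w$ descends the steps easily, because each step hears mostly from the larger block above it. The gate repeats $w$ before being corrected by its own core with probability of order $1/m$. The interface therefore advances at a rate of order $1/m$.

To move upward, $x$ must be repeated by each step before that step is corrected from above. If agents simply repeated the last word heard, this would have probability about $\prod_j\rho_j/\rho_{j-1}=1/m$, as in the downward direction. In the NG, however, a step that has heard $x$ once holds $\{w,x\}$ and repeats $x$ only half of the time. The upward rate is reduced by roughly $2^{-n}$. The interface then drifts away from the root, although the links are undirected and the words are equivalent.

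\subsection{Rigorous Results}

Let $\beta=1/(32m)$.

\begin{theorem}
\label{tree}
For each $\kappa$ and $S$ there is a length $\ell$, with $\ell={\cal O}(\ln^2 S)$ as $S\to\infty$ at fixed $\kappa$, such that every ratchet tree of height $H$ with loads on feed lines of length $\ell$ satisfies
\begin{equation}
P(t_c>t)\le 4\cdot 8^{H}e^{-\gamma t},\qquad \gamma=8^{-\ell}\beta\;.
\label{tail}
\end{equation}
Without loads one can take $\gamma=\beta/4$.
\end{theorem}

We construct a function $\Phi$ of the configuration that vanishes only at agreement and obeys
\begin{equation}
{\cal L}\Phi\le-\gamma\Phi\;.
\label{drift}
\end{equation}
Here ${\cal L}\Phi$, the drift, is the sum over all possible broadcasts of their rate times the change in $\Phi$. We first treat trees without loads.

\subsubsection{The front and its weight}

If the list of the root is not a single word, set $\Phi=1$. Otherwise let this list be $\{w\}$, and call every other word {\em foreign}. Below, $x$ denotes a foreign word. A block is {\em clean} if its list is $\{w\}$. The {\em front} is the set of blocks that are not clean but have only clean blocks on their path to the root. We let $\Phi$ be the total weight of the front.

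A front block in a stage of depth $h$ has weight $\phi u$, where $\phi=8^{-h}$ and $u$ is defined as follows. Put $\alpha_j=7/75^{\,j}$. Since $985<(3/2)^{17}<986$,
\begin{equation}
\beta/5<\alpha_n<\beta/4\;.
\label{alphan}
\end{equation}
For the step $y_j$ we set $u=1+\tau\alpha_j$, with
\begin{equation}
\tau=\begin{cases}
1 & \text{if its list has the form } \{w,x\},\\
2 & \text{if it has $w$ and at least two other words},\\
4 & \text{if it does not have } w.
\end{cases}
\end{equation}
For a gate, $u$ depends on its own list ${\cal G}$ and on the list ${\cal C}$ of the core below it:
\begin{equation}
u=\begin{cases}
1-\beta & \text{G3: } {\cal C}=\{x\},\ {\cal G}=\{w,x\},\\
1-2\beta/m & \text{G2: } {\cal C}={\cal G}=\{x\},\\
1-\beta/m & \text{G1: other cases of } |{\cal C}|=1,\ {\cal C}\subseteq{\cal G},\\
1 & \text{G0: all remaining cases}.
\end{cases}
\end{equation}
For a core, $u=7/8$ if its list has the form $\{w,x\}$, and $u=1$ otherwise. In all cases $7/8\le u<3/2$.

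The front moves in two ways.

{\em Advance.} When a front block becomes clean, it is replaced by the first unclean blocks below it. We then write $\phi u$ for their total weight. Below a core of scale $\phi$, any front has total weight at most $\phi/2$. This follows by induction from the leaves, since each of the at most two branches contributes at most $2\phi/8$. Hence cleaning a core gives $u\le1/2$, cleaning a gate gives $u\le1$, and cleaning $y_j$ gives $u\le1+4\alpha_{j+1}$.

{\em Retreat.} When a front block says a foreign word $x$, its parent acquires the list $\{w,x\}$ and replaces it. A retreat from $y_j$ gives $u\le1+\alpha_{j-1}$. This includes $j=1$, since $1+\alpha_0=8$, and it includes the case where the parent is the root. A retreat from a gate gives $u=1+\alpha_n$. A retreat from a core leaves ${\cal C}=\{x\}$ and so produces the state G3.

A retreat may also remove front blocks in another branch, which only lowers $\Phi$. It is therefore enough to bound the drift of each front block separately. We show that the drift of $u$ is at most $-\beta/2$, whatever the lists further down may be.

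\subsubsection{Drift of the front}

{\em Steps.} The parent of $y_j$ says $w$ at rate $\rho_{j-1}$. This cleans $y_j$ if $\tau\le2$, and lowers $u$ by at least $2\alpha_j$ if $\tau=4$. The step says a foreign word at rate $\rho_j/2$ if $\tau=1$, and at rate at most $\rho_j$ otherwise. This raises $u$ by at most $\alpha_{j-1}$. If the step says $w$, it becomes clean and $u$ decreases. Its child speaks at rate at most $\rho_{j-1}/50$ and raises $u$ by at most $(4-\tau)\alpha_j$.

We have $\rho_j\alpha_{j-1}=\frac32\rho_{j-1}\alpha_j$ and $\alpha_{j+1}=\alpha_j/75$. The drift divided by $\rho_{j-1}\alpha_j$ is therefore at most
\begin{equation}
\begin{array}{ll}
-1+\frac{4}{75}+\frac34+\frac{3}{50} & \quad(\tau=1),\\[4pt]
-2+\frac{4}{75}+\frac32+\frac{2}{50} & \quad(\tau=2),\\[4pt]
-2+\frac32 & \quad(\tau=4).
\end{array}
\end{equation}
Each of these numbers is below $-1/8$. By Eq.~(\ref{alphan}), $\rho_{j-1}\alpha_j\ge50\alpha_n>10\beta$, so the drift is below $-\beta$.

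{\em Gates.} Let $\rho'\le2\rho_1$ be the total speaking rate of the children of the core. The relevant speakers are the core, at rate $m$, and the last step, the gate, and these children, at total rate $\rho'+2\le m/8$. Every broadcast leaves $u\le1$, except for a retreat, which has rate at most $1$ and gives $u=1+\alpha_n$. Each state has one favorable transition.

In G0, a broadcast by the core leaves the core with a single word that the gate also has. Either both are now clean, or the state is G1, G2, or G3. Thus $u$ drops by at least $\beta/m$.

In G1, a broadcast by the core makes ${\cal G}={\cal C}$. Either both are clean or the state is G2, and $u$ again drops by at least $\beta/m$.

In G2, broadcasts by the core change nothing. The last step says $w$ at rate $1$, which leads to G3.

In G3, the gate says $w$ at rate $1/2$. Its parent has $w$, so the gate becomes clean. The core then enters the front with the list $\{w,x\}$ and $u=7/8$.

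Adding the largest possible contribution of all other transitions, the drift is at most
\begin{equation}
\begin{array}{ll}
-\beta+\alpha_n & \quad\text{(G0)},\\[2pt]
-\beta+\beta/8+\alpha_n & \quad\text{(G1)},\\[2pt]
-\beta+\beta/4+\alpha_n & \quad\text{(G2)},\\[2pt]
-\frac1{16}+\frac98 m\beta+\alpha_n & \quad\text{(G3)}.
\end{array}
\end{equation}
By Eq.~(\ref{alphan}) and $m\beta=1/32$, each is at most $-\beta/2$.

{\em Cores.} If $u=1$, each broadcast by the core either cleans it or leads to G3, and no other broadcast raises $u$. The drift is at most $-m\beta$. If $u=7/8$, the core becomes clean at rate $m/2$ and retreats at rate $m/2$. A broadcast by the gate cleans it, and one by a child raises $u$ by at most $1/8$. The drift is at most
\begin{equation}
-\frac m2\cdot\frac38+\frac m2\cdot\frac18+\frac{\rho'}8=-\frac{m-\rho'}{8}<-\frac\beta2\;.
\end{equation}

{\em The root.} If the root does not hold a single word, its next broadcast lowers $\Phi$ from $1$ to at most $1/2$. No broadcast raises $\Phi$, so ${\cal L}\Phi\le-m/2$.

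Since $u\le2$, these bounds give Eq.~(\ref{drift}) with $\gamma=\beta/4$ for trees without loads.

\subsubsection{Adding the loads}

Call a load clean if all its lists are $\{w\}$. Suppose that the core above it is held at $\{w\}$. Let $T$ be the first time at which the load is clean, and $T'$ the first time at which the hub says a foreign word. For a configuration $\omega$ of the load define
\begin{equation}
f(\omega)=\big\langle e^{-T}\,{\bf 1}_{T<T'}\big\rangle_\omega\;.
\end{equation}
We need a lower bound on $f$ that is uniform in $\omega$ and decays more slowly than exponentially in $S$. It comes from the fact that one broadcast by the hub reaches all the pieces.

Divide time into rounds, each made of three intervals of lengths $1/(2S)$, $1/(2S)$, and $1$. Call a round {\em good} if
\begin{itemize}
\item no node of a piece speaks in the first two intervals;
\item a specified node of the core speaks exactly twice in the first interval;
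\item the hub speaks exactly twice in the second interval, and at no other time in the round.
\end{itemize}
This has probability at least $e^{-7/2}(8S^2)^{-2}\ge(8S)^{-4}$. Hearing $w$ twice in succession reduces any list to $\{w\}$. In a good round the hub is therefore cleaned, says only $w$, and cleans every port.

Order the $i\le\kappa$ nodes of a piece as $v_1,\dots,v_i$, where $v_1$ is the port and each later node is adjacent to an earlier one. Suppose that the speakers of this piece in the third interval of a good round are exactly $v_1,v_1,v_2,v_2,\dots,v_i,v_i$. Then each of them is clean when it speaks, and the whole piece becomes clean. This sequence has probability
\begin{equation}
\frac{e^{-i}}{(2i)!}\ge q\equiv\frac{e^{-\kappa}}{(2\kappa)!}\;,
\end{equation}
independently in different rounds and independently of which rounds are good. A clean piece stays clean while the hub says only $w$.

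Let $J=\lceil q^{-1}\ln(2S)\rceil$, and condition on the first $J+1$ rounds being good. All pieces are clean after $J$ rounds with probability at least $1-S(1-q)^J\ge1/2$, and the next round cleans the hub. A round lasts at most two time units, so
\begin{equation}
f(\omega)\ge\delta\equiv\tfrac12\left[e^{-2}(8S)^{-4}\right]^{J+1}.
\label{delta}
\end{equation}
Choose $\ell$ to be the least integer with $8^{2-\ell}\le\delta$. Then $\ell={\cal O}(\ln^2S)$ at fixed $\kappa$.

We now regard each load as one more element that can belong to the front. Let $\phi_1$ and $\phi_\ell=8^{1-\ell}\phi_1$ be the scales of the first and last stages of its feed line, and put $\psi=\phi_1/2$. Add $\psi$ to the weight of every block of the line, and give the load the weight $\psi(1-f/2)$.

The earlier drift bounds remain valid. At most one element of the line and its load is in the front, and its weight is below $2\phi_1$, which is all that the advance bound above the line requires. Within the line the constant $\psi$ cancels from all changes, or is lost when the front leaves the line. An advance onto the load leaves a weight of at most $\psi$.

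It remains to bound the drift of a load in the front. By first-step analysis, the drift of $f$ equals $f$ in any unclean configuration, provided that $f$ is set to $0$ after a foreign broadcast by the hub. Such a broadcast has rate at most $1$, and the resulting weight exceeds $\psi$ by at most $\phi_\ell$. When the load becomes clean, its weight drops to $0$, which is below the value $\psi/2$ corresponding to $f=1$. The drift of the weight is therefore at most
\begin{equation}
-\psi\delta/2+\phi_\ell\le-\phi_\ell\;.
\end{equation}

Every front element of a feed line or its load thus has weight at most $2\phi_1$ and drift at most $-\beta\phi_\ell/2$. This proves Eq.~(\ref{drift}) with $\gamma=8^{-\ell}\beta$. With words labeled by their inventors the process is a finite Markov chain, so $\langle\Phi(t)\rangle\le e^{-\gamma t}$. Before agreement $\Phi\ge8^{-H}/4$, and Markov's inequality gives Eq.~(\ref{tail}). This completes the proof of Theorem~\ref{tree}.

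\section{Naming Games in Rewired Random Geometric Networks}

\subsection{Random Geometric Graphs}

Place $N$ nodes independently and uniformly in a square of side $\sqrt N$, and link those within distance $R$ of each other. The average degree $\overline k=\pi R^2$ is fixed at any value above the percolation threshold $\overline k_c\approx4.5$. Such a graph has isolated nodes, so agreement refers to its giant component, whose set of nodes we call $V$. Let $d_v(z)$ be the number of other nodes within distance $z$ of $v$.

The following facts hold with high probability (w.h.p.), meaning with probability tending to one as $N\to\infty$. The letters $c$ and $C$ denote positive constants independent of $N$ and $M$.
\begin{itemize}
\item[(F1)] $|V|=(P_\infty+o(1))N$ with $P_\infty>0$ \cite{Penrose}.
\item[(F2)] For each fixed $z$, $\sum_v d_v(z)^2\le C_zN$. This follows from the law of large numbers for subgraph counts \cite{Penrose}.
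\item[(F3)] Any two nodes of $V$ at Euclidean distance $z$ are joined by a path of at most $C(z+\ln N)$ links. This is the distance theorem of Ref.~\cite{Friedrich}, where it is stated for pairs beyond a logarithmic distance. Closer pairs can be joined through a third node.
\item[(F4)] Every disk of radius $z\ge\sqrt{\ln N}$ contains at most $Cz^2$ nodes. This follows from the Chernoff bound applied to a grid of squares of area about $\ln N$.
\end{itemize}

\subsection{Basic Scaling Considerations}

Two effects limit the speed of agreement. With $M$ shortcuts, some nodes lie at a distance of order $\sqrt{N/(M+1)}$ from all of them, and the winning word must cover this distance over short links. In addition, some nodes hear nothing at all for a time of order $\ln N$. Together these suggest Eq.~(\ref{Lambda}) as a lower bound.

By Theorem~\ref{tree}, a ratchet tree of height ${\cal O}(\Lambda)$ would attain this bound. Such a tree is cheap to build, because a feed line with ${\cal O}(\ln^2S)$ links serves up to $S$ nodes. Almost all of the RGG can then be kept, in the form of pieces.

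\subsection{Rigorous Results}

\begin{theorem}
\label{main}
Fix $\overline k>\overline k_c$.

(a) For every $\epsilon>0$ there are constants $r$ and $C$ such that w.h.p.\ the following holds for every $M\ge0$. One can delete at most $\epsilon N$ links of the giant component and add at most $\epsilon N$ links to it so that
\begin{equation}
P\big(t_c>C\Lambda(N,M)+t\big)\le e^{-t/C}\quad\text{for all } t\ge0\;.
\label{upper}
\end{equation}
At most $M$ links are longer than $r$, and no node gains more than $C$ links.

(b) For every $r>0$ there is a constant $c$ such that w.h.p.\ every network on $V$ with at most $M\le P_\infty N/4$ links longer than $r$ satisfies
\begin{equation}
P\big(t_c\ge c\Lambda(N,M)\big)=1-o(1)\;.
\end{equation}
\end{theorem}

Here ``w.h.p.'' refers to the positions of the nodes and $P$ to the dynamics. Part (b) places no restriction on the degrees or on the number of short links that are changed.

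\subsubsection{Construction of the network}

We may assume $\epsilon<1$.

{\em Cutting the graph.} A randomly shifted square grid of spacing $b\ge R$ crosses a given link with probability at most $2R/b$, as in the shifting method of Ref.~\cite{Hochbaum}. By (F2), for a large constant $b$ some shift crosses at most $\epsilon N/8$ links. Delete them.

Next delete all links in the grid squares that contain more than $\kappa$ nodes. A node in such a square has $d_v(2b)\ge\kappa$, so the number of these links is at most $\sum_vd_v(2b)^2/\kappa$. This is at most $\epsilon N/8$ for a large constant $\kappa$. All remaining components have at most $\kappa$ nodes.

{\em Forming groups.} The Euclidean minimum spanning tree of $V$ has degrees at most $6$. Its edges have length at most $R$, because $V$ is connected in the original RGG. Let $\nu$ be a large constant, to be fixed below. Root this spanning tree, and repeatedly cut off a lowest node whose subtree has at least $\nu$ nodes, together with that subtree. Merge the final remainder into an adjacent part. This divides $V$ into at most $N/\nu$ {\em groups}, each with between $\nu$ and $7\nu$ nodes and with diameter at most $7\nu R$.

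{\em Arranging the groups in a tree.} Mark one node in each group, and divide the plane into unit squares. In each unit square containing marks, choose one of the corresponding groups as the {\em head}. Associate each node of $V$ with the head of the square containing the mark of its group. Call two heads close if their marks are within distance $15\nu R+3$. Each head is close to a bounded number of others, and nodes linked in the original RGG have equal or close heads.

Now divide the whole system into $\lfloor\sqrt{M+1}\rfloor^2$ equal square districts. Choose a node of $V$ in each district that has one, and call the heads of these nodes {\em centers}. By (F3), every head can be reached from a center in ${\cal O}(\Lambda)$ moves between close heads. Breadth-first search from the centers thus gives a forest of heads with bounded degrees and depth ${\cal O}(\Lambda)$. The other groups marked in a unit square number ${\cal O}(\ln N)$ by (F4), and we hang them from its head as a path.

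Replace the edges from each group to its children by a path that starts at the group and runs through those children. Each group now has at most two children. The depth has grown by at most a constant factor, and all edges still span a bounded distance. Finally, join the centers in a balanced binary tree, using at most $M$ edges. We obtain a tree of groups of depth ${\cal O}(\Lambda)$, in which each group has at most four children and all but at most $M$ edges span a bounded distance.

{\em Building the ratchet tree.} Give each group a {\em spine} of five consecutive stages. Each of its first four cores may also carry the spine of one child group, and the fifth carries a feed line. The spine of the top group hangs from the root. We take $\ell$ from Theorem~\ref{tree} with $S=7\nu\kappa$.

The nodes of the spine, the feed line, and the hub are taken from the group itself, and those of the root from the top group. The one exception is that the steps of the first stage of a spine are taken from the parent group, if there is one. The last step and the gate are single nodes, so each edge of the tree of groups is realized by exactly one link.

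A stage has fewer than $2m$ nodes and, including its attachment, fewer than $m^2$ links. Each group therefore accounts for at most $m^2(\ell+10)$ nodes and at most as many links. Choose $\eta\le\epsilon/4$ with $\sqrt{\eta C_R}\le\epsilon/4$. Since $\ell={\cal O}(\ln^2\nu)$, we can now fix $\nu$ so large that
\begin{equation}
m^2(\ell+10)\le\eta\nu\;.
\end{equation}
Every group then has enough nodes, and the tree with its hubs uses at most $\eta N$ nodes and $\eta N$ links. Delete all original links at these nodes. By (F2) and the Cauchy-Schwarz inequality, there are at most $N\sqrt{\eta C_R}\le\epsilon N/4$ of them.

{\em Attaching the pieces.} The pieces are the components formed by the remaining nodes of $V$. At most $\epsilon N/2$ links have been deleted from a connected graph, so there are at most $1+\epsilon N/2$ pieces. Choose a port in each piece and link it to the hub of the group that contains the port. Each hub receives at most $7\nu$ pieces, with at most $S$ nodes in total.

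For large $N$ we have added at most $\eta N+1+\epsilon N/2\le\epsilon N$ links, and no node has gained more than $2m+7\nu$. All but at most $M$ of them have bounded length. The network is a ratchet tree with loads, its height is ${\cal O}(\Lambda)$, and $\gamma$ depends only on $\epsilon$ and $\overline k$. Equation~(\ref{tail}) gives Eq.~(\ref{upper}), which proves part (a).

\subsubsection{Lower bound for arbitrary networks}

Call a link long if its length exceeds $r$. By (F1) and (F2), there is a constant $d$ such that at least $P_\infty N/4$ nodes of $V$ have no long link and satisfy $d_v(2r)\le d$. From these we can greedily select $cN$ nodes at mutual distances greater than $2r$. Each selected node forms, with its neighbors, a set of at most $d+1$ nodes, and these sets are disjoint.

Each set is silent up to time $t=\ln N/[2(d+1)]$ with probability at least $N^{-1/2}$, independently of the others. Hence some list is still empty at that time, except with probability at most $\exp(-c\sqrt N)$. This proves part (b) when $\sqrt{N/(M+1)}\le\ln N$.

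Otherwise put $z=c_1\sqrt{N/(M+1)}$. By (F4), any $2M$ disks of radius $z$ and one disk of radius $2z$ contain at most $4Cc_1^2N$ nodes, which is less than $|V|$ for small $c_1$. There are thus two nodes of $V$ that are more than $2z$ apart and more than $z$ from every endpoint of a long link. The winning word is invented more than $z$ away from one of them, say $v$.

Starting at $v$, move to the node from which it first heard this word, and repeat until the inventor is reached. This path is self-avoiding, and its first $j=\lfloor z/r\rfloor$ links are not long. Agreement by time $t$ therefore requires a self-avoiding path of $j$ moves, each of length at most $r$, along which $j$ distinct nodes speak in a prescribed order. For a given path this has probability at most $t^j/j!$.

The mean number of such paths among the $N$ random points is at most $N(\pi r^2)^j$. By Markov's inequality, w.h.p.\ their number is at most $N^2(2\pi r^2)^j$ for all $j$ simultaneously. For every admissible network we then have
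\begin{equation}
P(t_c\le t)\le N^2\left(\frac{2\pi e r^2t}{j}\right)^{j}.
\end{equation}
Since $j\ge(c_1/2r)\ln N$ for large $N$, the right-hand side is at most $1/N$ when $t=cj$ with $c$ small enough. As $j$ is of order $\Lambda$, this proves part (b).

\subsubsection{Finite-size scaling of the optimal agreement time}

Theorem~\ref{main} determines the smallest achievable mean agreement time up to constant factors. In terms of the shortcut density $p=M/N$, and at fixed $\epsilon$, it is of order
\begin{equation}
\frac{1}{p^{1/2}}\,g(Np)+\ln N,\qquad g(y)=\sqrt{\frac{y}{1+y}}\;.
\end{equation}
The first term has the scaling form proposed in Ref.~\cite{Lu}, with the exponents of Eq.~(\ref{old}) replaced by
\begin{equation}
\alpha_{\rm RGG}=\tfrac12,\qquad \alpha_{\rm SW}=0,\qquad s=\tfrac12\;.
\end{equation}
These values satisfy the relation $\alpha_{\rm RGG}=\alpha_{\rm SW}+s$ found there. The logarithmic limit is reached already at $p\sim1/\ln^2N$.

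The mean number of broadcasts before agreement is $|V|\langle t_c\rangle$. It is ${\cal O}(N\ln N)$ in the logarithmic regime. Without shortcuts it is ${\cal O}(N^{3/2})$, compared with the estimate $N^{1.68}$ of Ref.~\cite{Lu} for the RGG.

\section{Naming Games with Randomly Placed Shortcuts}

We return to the SW-connected RGG of Ref.~\cite{Lu}, in which $\lfloor pN\rfloor$ links are added between independently and uniformly chosen pairs of nodes. Here $t_c$ refers to the component containing $V$.

\subsection{Basic Scaling Considerations}

A chain of $h$ stages can be realized as a geometric graph, so it occurs in the RGG by chance, with a probability exponentially small in $h$. Chains with $h$ of order $\ln N$ are therefore present. If the root of such a chain is a dead end, words from outside must move against the ratchet to reach it. This takes a time exponential in $h$, which is a power of $N$.

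\subsection{Rigorous Results}

\begin{theorem}
\label{random}
For every $\overline k>\overline k_c$ and $p>0$ there is a $\theta>0$ such that w.h.p.\ $t_c\ge N^{\theta}$ on the SW-connected RGG.
\end{theorem}

Let $h=\lfloor c_0\ln N\rfloor$. A {\em trap} is an unbranched ratchet tree of $h$ stages, its {\em chain}, together with one further node, its {\em outlet}, completely joined to the last core. Three probabilities below are at least $e^{-Ch}$, and we choose $c_0$ so small that each is at least $N^{-1/10}$. We twice replace a fixed number of objects by a Poisson number with the same mean. Conditioning on the original number multiplies the probability of any event by at most ${\cal O}(\sqrt N)$.

{\em Traps exist.} Place disks of radius $R/10$ along a line at spacing $3R/4$, one for each block and one for the outlet. Points in the same or consecutive disks are linked, and points in other pairs of disks are not. Enclose the $R$-neighborhood of the disks in a rectangle of area ${\cal O}(h)$. If each disk contains the prescribed number of nodes and the rest of the rectangle is empty, these nodes form a trap that is a component of the RGG.

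For a Poisson process this has probability at least $e^{-Ch}$. There are at least $cN/h$ disjoint rectangles, and they are independent. By the Chernoff bound there are at least $N^{1/3}$ traps, except with probability smaller than any power of $N$. We keep $\lfloor N^{1/3}\rfloor$ of them.

{\em Some traps are attached to $V$.} The mean number of shortcuts with both ends in the retained traps is ${\cal O}(N^{-1/3}\ln^2N)$, so w.h.p.\ there are none. Call a trap {\em attached} if a shortcut joins its outlet to $V$ and no shortcut joins its chain to a node outside the retained traps. With a Poisson number of shortcuts these events are independent, since they concern disjoint sets of pairs. By (F1), each has probability at least $e^{-Ch}$. The Chernoff bound again shows that w.h.p.\ at least $N^{1/5}$ traps are attached.

{\em Some attached traps adopt their own words.} While the outlet is silent, the chain evolves exactly as an isolated ratchet tree, because the last core keeps only the word it speaks whatever the outlet holds. By Theorem~\ref{tree}, the chain then agrees by a time $t_0={\cal O}(h)$ with probability at least $1/2$. The outlet is silent until $t_0$ with probability $e^{-t_0}$. These events involve only the clocks and choices within the trap, so they are independent for different traps. Thus w.h.p.\ at least two attached chains have each agreed at time $t_0$ on a word invented inside that chain. Select two of them.

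{\em These words persist.} Define $\Phi$ on a selected chain as in Sec.~III, so that $\Phi(t_0)=0$. The drift bounds allowed the children of a core to say arbitrary words. The only transition not covered is a foreign broadcast by the outlet when the whole chain is clean. It has rate at most $1$ and raises $\Phi$ by at most $8^{-h}$. Hence ${\cal L}\Phi\le8^{-h}$, whatever happens in the rest of the network.

The first change in the list of the root makes $\Phi=1$. By optional stopping, this occurs before time $t_0+4^h$ with probability at most $4^h8^{-h}=2^{-h}$. The two roots therefore w.h.p.\ still hold different words at that time. Thus $t_c\ge4^h$, and Theorem~\ref{random} follows with $\theta=c_0$.

\section{Summary and Outlook}

We have determined the optimal order of the agreement time of the broadcast NG for randomly placed agents in the plane with a given number of long-range links. It is $\sqrt{N/(M+1)}+\ln N$, and it can be reached from any supercritical RGG by changing an arbitrarily small fraction of the links. Random shortcuts always leave at least a power law. Both results come from the same ratchet, which speeds up agreement when all its copies point away from one root and delays it when they protect different words.

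The results have clear limits. A core has $50^{17}$ nodes, and the constants grow very rapidly as $\epsilon$ decreases. The construction thus settles the asymptotic scaling, but it is not a practical design for the system sizes of Ref.~\cite{Lu}. It uses the positions of all nodes and singles out a root, so it should not be expected to hide where the winning word originates. The exponent $\theta$ obtained in Theorem~\ref{random} is very small, and we have not determined the true exponents of the unmodified or randomly connected RGG.

It would be useful to find ratchets with small blocks, and to assemble them by local decisions. Another open question is whether logarithmic agreement can be achieved by adding a small density of links without deleting any.

\begin{thebibliography}{99}
\bibitem{Steels} L. Steels, Artif. Life {\bf 2}, 319 (1995).
\bibitem{Baronchelli06} A. Baronchelli, M. Felici, V. Loreto, E. Caglioti, and L. Steels, J. Stat. Mech. (2006) P06014.
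\bibitem{Lu} Q. Lu, G. Korniss, and B. K. Szymanski, Phys. Rev. E {\bf 77}, 016111 (2008); arXiv:1103.5269.
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature {\bf 393}, 440 (1998).
\bibitem{lattice} A. Baronchelli, L. Dall'Asta, A. Barrat, and V. Loreto, Phys. Rev. E {\bf 73}, 015102(R) (2006).
\bibitem{DallAstaSW} L. Dall'Asta, A. Baronchelli, A. Barrat, and V. Loreto, Europhys. Lett. {\bf 73}, 969 (2006).
\bibitem{DallAstaNet} L. Dall'Asta, A. Baronchelli, A. Barrat, and V. Loreto, Phys. Rev. E {\bf 74}, 036105 (2006).
\bibitem{Liu} R.-R. Liu, C.-X. Jia, H.-X. Yang, and B.-H. Wang, Physica A {\bf 388}, 3615 (2009).
\bibitem{Zhang} W. Zhang, C. Lim, G. Korniss, and B. K. Szymanski, Sci. Rep. {\bf 4}, 5568 (2014); arXiv:1401.0115.
\bibitem{feedback} A. Baronchelli, Phys. Rev. E {\bf 83}, 046103 (2011); arXiv:1009.4798.
\bibitem{Lanchier} N. Lanchier, J. Appl. Probab. {\bf 51A}, 139 (2014).
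\bibitem{Foxall} E. Foxall, {\em The naming game on the complete graph}, arXiv:1703.02088.
\bibitem{Cooper} C. Cooper, F. Mallmann-Trenn, T. Radzik, N. Shimizu, and T. Shiraga, {\em Undecided state dynamics with many opinions}, arXiv:2603.02636.
\bibitem{Xie} J. Xie, S. Sreenivasan, G. Korniss, W. Zhang, C. Lim, and B. K. Szymanski, Phys. Rev. E {\bf 84}, 011130 (2011).
\bibitem{Bankhamer} G. Bankhamer et al., {\em Fast consensus via the unconstrained undecided state dynamics}, arXiv:2103.10366.
\bibitem{Reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{Perez} A. P\'erez-Junquera et al., Phys. Rev. Lett. {\bf 100}, 037203 (2008).
\bibitem{Lieberman} E. Lieberman, C. Hauert, and M. A. Nowak, Nature {\bf 433}, 312 (2005).
\bibitem{Noest} A. J. Noest, Phys. Rev. Lett. {\bf 57}, 90 (1986).
\bibitem{Munoz} M. A. Mu\~noz, R. Juh\'asz, C. Castellano, and G. \'Odor, Phys. Rev. Lett. {\bf 105}, 128701 (2010).
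\bibitem{Hajek} B. Hajek, Adv. Appl. Probab. {\bf 14}, 502 (1982).
\bibitem{Penrose} M. Penrose, {\em Random Geometric Graphs} (Oxford University Press, Oxford, 2003), Chaps. 3, 10, and 11.
\bibitem{Friedrich} T. Friedrich, T. Sauerwald, and A. Stauffer, Algorithmica {\bf 67}, 65 (2013).
\bibitem{Hochbaum} D. S. Hochbaum and W. Maass, J. ACM {\bf 32}, 130 (1985).
\end{thebibliography}

\end{document}
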